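\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short proofs of the Hamiltonian identities for nonlocally coupled systems}
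\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakker and Scheel proved a Noether theorem for Euler--Lagrange equations with convolution terms on the real line. We reduce its proof to one subtraction: the nonlocal part of the conserved quantity is linear in a step function, and two step functions differ by the indicator of an interval. The same identity gives short proofs that the shift is Hamiltonian and that center manifolds are symplectic. Nondegeneracy of the symplectic form is obtained without a basis of the center subspace and without any assumption on multiple characteristic roots.
\end{abstract}

\paragraph{\footnotesize 2020 Mathematics Subject Classification.}
{\footnotesize Primary: 45G15; Secondary: 37K06, 37L10.}

\section{Introduction}

Stationary patterns in media with long-range interactions, such as neural fields and nonlocal models of phase separation, are often formal critical points of an action
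\[
\int L\big(x,u(x),u'(x),K*S(u)(x)\big)\dd x,\qquad u:\R\to\R^d .
\]
Without the convolution, the Euler--Lagrange equation is a mechanical system in the variable $x$, and symmetries give first integrals. With the convolution there is in general no initial value problem. Bakker and Scheel \cite{BS} showed that the first integrals survive. Their main theorem \cite[Theorem 2.5]{BS} attaches an explicit conserved quantity to every infinitesimal symmetry. Building on it, they show that the shift is a Hamiltonian flow on center manifolds \cite[Theorem 3.7]{BS}. The difficulty is already visible in the simplest case.

\begin{example}[Nonlocal Allen--Cahn]
Let $K*u=\nabla F(u)$ with a symmetric kernel $K$. Multiplication by $u'$ gives
\[
\Big(F(u)-\tfrac12 u\cdot K*u\Big)'+\tfrac12\big(u\cdot K*u'-u'\cdot K*u\big)=0 .
\]
A conservation law therefore requires a primitive of an expression of the form $f\cdot K*g-g\cdot K*f$. The formula for it must commute with shifts, and must converge when $f$ and $g$ are merely bounded.
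\end{example}

This primitive has been constructed in several ways. In \cite{BS}, a strip in the plane is cut into three regions. One region cancels, one is reflected, and the remaining two are completed to quadrants by inclusion and exclusion. Bakker and van den Berg \cite[Section 5.2]{BB} treat translations for a narrower class of Lagrangians. They change variables at fixed separation and obtain an iterated integral of a different shape. Heredia and Llosa \cite{HL} treat general nonlocal Lagrangians formally. They interpolate along the segment between two interacting points, a device familiar from Noll's work \cite{Noll}. After further substitutions and an exchange of integrals they arrive at a kernel containing a difference of Heaviside functions. In a model with finite delay, conservation of the symplectic form is checked in \cite{GMT} by differentiating with respect to the position of the cut. Finally, Bernardes, Erler and F{\i}rat \cite{BEF1,BEF2} write symplectic forms and charges as commutators with a ``sigmoid'', or generalized step function. They derive the charges formally from the symplectic form, using $L_\infty$ algebras and a regularization at infinity.

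The step-function kernel used below is thus not new, and \cite{HL,BEF2} are the closest earlier works. Our observation is that for the theorem of \cite{BS} this kernel needs no derivation. It is a restatement of the definition of the conserved quantity, and conservation follows from it by linearity.

\paragraph{Outline of main results.}
Section \ref{s:noether} proves the Noether theorem in full generality. Beyond Fubini's theorem, the proof uses only the fundamental theorem of calculus. Section \ref{s:ham} derives the Hamiltonian structure from the same identity and proves that center manifolds are symplectic. There we invert the symplectic form by subtracting an advanced from a retarded solution. This idea is due to Peierls \cite{Peierls}, and it was applied formally to nonlocal field theories in \cite{BEFK}. We make it rigorous in the present setting by replacing causal support with one-sided exponential decay. Section \ref{s:disc} compares the proofs and states their scope.

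\section{Conserved quantities from symmetries}\label{s:noether}

We recall the setting of \cite{BS} and then prove the theorem.

\subsection{Variational setting}

\begin{hypothesis}[K]
The matrix-valued kernel satisfies $K(z)=K(-z)=K(z)^T$ and $\int_\R(1+|z|)\|K(z)\|\dd z<\infty$.
\end{hypothesis}

\paragraph{The equation.}
Given a Lagrangian $L=L(x,u,v,n)$, put $R=1$ if $\nabla_vL\equiv0$ and $R=2$ otherwise. Let $L$ and $S:\R^d\to\R^d$ be of class $C^R$. Let $u\in C^R_b(\R,\R^d)$, where the subscript means that all derivatives of order at most $R$ are bounded. We write
\[
\ell=L,\qquad q=\nabla_uL,\qquad p=\nabla_vL,\qquad f=\nabla_nL
\]
for the functions of $x$ obtained by evaluating at $(x,u,u',K*S(u))$. If $R=2$, then $p$ is $C^1$. If $R=1$, all terms containing $p$ are to be omitted. The truncated action is $\calA(u,a,b)=\int_a^b\ell\dd x$, and the Euler--Lagrange equation is
\begin{equation}\label{e:EL}
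\EL(u):=q-p'+DS(u)^TK*f=0 .
\end{equation}
We take $f$ to be bounded. This is automatic when $\nabla_nL$ has no explicit dependence on $x$, and it is used tacitly in \cite{BS}. Remark \ref{r:unbounded} removes the assumption.

\paragraph{Infinitesimal symmetries.}
Let $\phi_\tau u=u(\cdot+\tau)$. An element $(A,\tau)$ of $\mathbf{GL}(d)\times\R$ acts on functions by $u\mapsto\phi_\tau(Au)$ and on endpoints by $a\mapsto a-\tau$. An element $\xi=(\Xi,\tau)$ of the Lie algebra therefore has the generators $u_\xi=\Xi u+\tau u'$ and $\one_\xi=-\tau$. The elements of the local symmetry algebra $\mathfrak g$ satisfy, by definition, $D\calA(u,a,b)(u_\xi,\one_\xi,\one_\xi)=0$ for all $u,a,b$. Written out, this condition is
\begin{equation}\label{e:sym}
\ell\,\one_\xi\Big|_a^b+\int_a^b\big(q\cdot u_\xi+p\cdot u_\xi'+f\cdot K*g\big)\dd x=0,
\qquad g:=DS(u)u_\xi .
\end{equation}

\subsection{The nonlocal Noether theorem}

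For any two bounded measurable functions $f,g:\R\to\R^d$, set
\begin{equation}\label{e:B}
\calB_t(f,g):=\iint_{x<t<y}\big(\sigma(x,y)-\sigma(y,x)\big)\dd x\dd y,
\qquad \sigma(x,y):=f(x)\cdot K(x-y)g(y).
\end{equation}

\begin{theorem}[Noether; {\cite[Theorem 2.5]{BS}}]\label{t:noether}
Assume \textup{(K)}, let $\xi\in\mathfrak g$, and let $u\in C^R_b(\R,\R^d)$ solve \eqref{e:EL}. Then, with $f=\nabla_nL$ and $g=DS(u)u_\xi$, the quantity
\[
\calC_\xi(u)(t):=\ell(t)\,\one_\xi+p(t)\cdot u_\xi(t)+\calB_t(f,g)
\]
does not depend on $t$.
\end{theorem}

\begin{proof}
Let $\theta_t$ be the indicator function of $(-\infty,t)$. The weight $\theta_t(x)-\theta_t(y)$ is $1$ for $x<t<y$, is $-1$ for $y<t<x$, and vanishes almost everywhere else. So \eqref{e:B} reads
\begin{equation}\label{e:step}
\calB_t(f,g)=\iint_{\R^2}\big(\theta_t(x)-\theta_t(y)\big)\,\sigma(x,y)\dd x\dd y .
\end{equation}
This converges absolutely by (K), because $\int|\theta_t(y+z)-\theta_t(y)|\dd y=|z|$. Now subtract the values at $t=b$ and $t=a<b$. This replaces $\theta_t$ by the indicator $\chi$ of $[a,b)$. The terms $\chi(x)\sigma$ and $\chi(y)\sigma$ are separately integrable, and $K$ is symmetric, so
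\begin{equation}\label{e:green}
\calB_b(f,g)-\calB_a(f,g)=\int_a^b\big(f\cdot K*g-g\cdot K*f\big)\dd x .
\end{equation}
Add the increments of $\ell\,\one_\xi$, given by \eqref{e:sym}, and of $p\cdot u_\xi$, given by the product rule:
\begin{equation}\label{e:offshell}
\calC_\xi(u)\Big|_a^b=\int_a^b\big((p'-q)\cdot u_\xi-g\cdot K*f\big)\dd x=-\int_a^b\EL(u)\cdot u_\xi\dd x .
\end{equation}
The right-hand side vanishes by \eqref{e:EL}.
\end{proof}

Identity \eqref{e:green} holds for all bounded $f,g$, and \eqref{e:offshell} holds whether or not $u$ is a solution. The next two remarks concern only Lagrangians for which $\nabla_nL$ depends explicitly on $x$.

\begin{remark}[Notation for the boundary term]
In \cite{BS} the term $\calB_t(f,g)$ is written $\calB_\xi(\phi_tu)$, and the last step of the proof there identifies it with \eqref{e:B}. The explicit variable $x$ in $L$ must be shifted together with $u$, since otherwise the statement is false. To see this, let $d=2$, $S=\mathrm{id}$, and let $K>0$ be scalar. Let $J$ be the rotation by $\pi/2$, and set
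\[
L=(u\cdot n+\kappa\,v\cdot Ju)\cos x-\tfrac12\beta(x)|u|^2,\qquad \kappa=\int K(z)\sin^2z\dd z>0 .
\]
For $u=(\cos x,\sin x)$ we have $\EL(u)\cdot Ju=\kappa\sin x+\int K(z)\cos(x+z)\sin z\dd z=0$, and we choose $\beta$ so that $\EL(u)\cdot u=0$. For the symmetry $\xi=(J,0)$, the local part of $\calC_\xi(u)(t)$ is $\kappa\cos t$. Shifting $u$ alone merely rotates it, and would leave the boundary term constant.
\end{remark}

\begin{remark}[Unbounded $f$]\label{r:unbounded}
The theorem holds as soon as the integrals in \eqref{e:EL} and \eqref{e:B} converge absolutely. One runs the proof with $\sigma$ replaced by $\frac12(\sigma(x,y)-\sigma(y,x))$, for which \eqref{e:step} converges by assumption. This function is also integrable over $[a,b]\times\R$, and hence over $\R\times[a,b]$. Indeed, up to a null set the first strip is covered by the square $[a,b]^2$, where $f$ is bounded, and the quadrants $x<b<y$ and $y<a<x$.
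\end{remark}

\section{Hamiltonian structure}\label{s:ham}

We now specialize to translations. We first relate the conserved quantity to a two-form, and then show that this form is nondegenerate on center manifolds.

\subsection{The Hamiltonian and the presymplectic form}

\begin{hypothesis}[L]
We have $L=E(u,v)+\frac12S(u)\cdot n$, with $E$ and $S$ of class $C^2$.
\end{hypothesis}

With $s=S(u)$ and $p=\nabla_vE(u,u')$, we have $\EL(u)=\nabla_uE(u,u')-p'+DS(u)^TK*s$. The translation $\xi=(0,1)$ is a symmetry, and $\calC_\xi(u)(t)=\calH(\phi_tu)$, where
\[
\calH(u):=\Big(p\cdot u'-E(u,u')-\tfrac12s\cdot K*s\Big)\Big|_{x=0}+\tfrac12\calB_0(s,s') .
\]
Thus \eqref{e:offshell} already contains the result on traveling waves in \cite[Lemma 4.1]{BS}.

\begin{corollary}[Lyapunov function]
If $u\in C_b^R$ solves $\EL(u)=c\,\Gamma(u)u'$, with $c\in\R$ and $\Gamma$ continuous and matrix-valued, then
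$\calH(\phi_bu)-\calH(\phi_au)=-c\int_a^b\Gamma(u)u'\cdot u'\dd x$.
\end{corollary}

Let $p[v]$ and $s[v]=DS(u)v$ denote the variations of $p$ and $s$ when $u$ is varied in the direction of a function $v$. The presymplectic form of \cite[Definition 3.2]{BS} is
\[
\omega_u(v,w):=\big(p[v]\cdot w-p[w]\cdot v\big)\big|_{x=0}+\calB_0\big(s[v],s[w]\big).
\]
The form $\calB_0$ is skew by \eqref{e:step}. Hence $\omega$ is the exterior derivative of the one-form $v\mapsto(p\cdot v)(0)+\frac12\calB_0(s,s[v])$.

\begin{lemma}[Hamilton's equation; {\cite[Lemma 3.3]{BS}}]\label{l:ham}
Assume \textup{(K)} and \textup{(L)}. For $u\in C^R_b$ and $v\in C^1_b$,
\[
-D\calH(u)v=\omega_u(u',v)+\big(\EL(u)\cdot v\big)(0).
\]
\end{lemma}

\begin{proof}
Put $h=s[v]$. Differentiating $\calB_t(s,h)=\calB_0(\phi_ts,\phi_th)$ at $t=0$ and using \eqref{e:green}, we get
\[
\calB_0(s',h)+\calB_0(s,h')=(s\cdot K*h-h\cdot K*s)(0).
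\]
We use this to eliminate $\calB_0(s,h')$ from the derivative of $\calH$:
\begin{align*}
D\calH(u)v&=\big(p[v]\cdot u'-\nabla_uE\cdot v-\tfrac12h\cdot K*s-\tfrac12s\cdot K*h\big)(0)+\tfrac12\calB_0(h,s')+\tfrac12\calB_0(s,h')\\
&=\big(p[v]\cdot u'-\nabla_uE\cdot v-h\cdot K*s\big)(0)-\calB_0(s',h).
\end{align*}
Since $p[u']=p'$ and $s[u']=s'$, this is the assertion.
\end{proof}

\subsection{Nondegeneracy on center manifolds}

\paragraph{The linearized equation.}
At $u=0$ write $p[v]=A_2v'+A_1v$. Let $A_0$ be the Hessian at $0$ of $u\mapsto E(u,0)+S(u)\cdot\kappa_0S(0)$, where $\kappa_0=\int K$. The matrices $A_0$ and $A_2$ are symmetric. The linearization of $\EL$ at $0$ is
\[
\calT v=-(A_2v'+A_1v)'+A_1^Tv'+A_0v+DS(0)^TK*\big(DS(0)v\big).
\]
On multiples of $e^{\nu x}$ it acts through the symbol
\[
\Sigma(\nu)=-A_2\nu^2+(A_1^T-A_1)\nu+A_0+DS(0)^T\widehat K(\nu)DS(0),
\qquad \widehat K(\nu)=\int e^{-\nu z}K(z)\dd z .
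\]
(The first-order term, which vanishes when $A_1$ is symmetric, is omitted in \cite{BS}.)

\begin{hypothesis}[C]\leavevmode
\begin{enumerate}
\item We have $\EL(0)=0$. If $R=2$, then $A_2$ is invertible. If $R=1$, then $A_0$ is invertible.
\item For some $\eta_0>0$ we have $\|K(z)\|\le Ce^{-\eta_0|z|}$.
\item For some $m\ge2$, the maps $E$ and $S$ are $C^{m+2}$, and the derivatives of $S$ of orders $1,\dots,m+2$ are bounded.
\end{enumerate}
\end{hypothesis}

By the Riemann--Lebesgue lemma, $\widehat K(\nu)\to0$ as $|\nu|\to\infty$ in the strip $|\operatorname{Re}\nu|\le\eta_0/2$. So $\Sigma^{-1}$ exists and is bounded outside a compact part of this strip, and the analytic function $\det\Sigma$ has only finitely many zeros in the strip. Fix $\eta\in(0,\eta_0/2)$ such that all zeros with $|\operatorname{Re}\nu|\le\eta$ lie on the imaginary axis. Fix also an integer $r\ge R$ and a weight $0<\delta<\min\{\eta,\eta_0/(m+2)\}$, and set
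\[
X:=W^{r,2}_{-\delta}=\big\{u: e^{-\delta|x|}\partial_x^ju\in L^2(\R,\R^d),\ 0\le j\le r\big\},
\qquad \calE_0:=\{v\in X:\calT v=0\}.
\]
By Sobolev embedding, elements of $X$ and their derivatives of order below $r$ are continuous and $O(e^{\delta|x|})$.

Such growth is harmless. If $t$ lies between $x$ and $y$, then $|x-y|=|x-t|+|y-t|$, so \eqref{e:step} gives
\begin{equation}\label{e:bound}
|\calB_t(f,g)|\le C\|f\|_t\|g\|_t,\qquad \|f\|_t:=\int e^{-\eta_0|x-t|}|f(x)|\dd x .
\end{equation}
Also $|K*f(t)|\le C\|f\|_t$. The proof of \eqref{e:green} therefore applies whenever $\|f\|_0$ and $\|g\|_0$ are finite.

\begin{lemma}[Inverting $\omega_0$]\label{l:peierls}
Assume \textup{(K)}, \textup{(L)} and \textup{(C)}. For every $\psi\in C_c^\infty(\R,\R^d)$ there is $w\in\calE_0$ such that
\[
\omega_0(v,w)=\int_\R v\cdot\psi\dd x\qquad\text{for all }v\in\calE_0 .
\]
In particular, $\omega_0$ is nondegenerate on $\calE_0$.
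\end{lemma}

\begin{proof}
The entire function $\widehat\psi$ decays faster than any power in vertical strips. Hence
\[
w_\pm(x):=\frac1{2\pi i}\int_{\pm\eta-i\infty}^{\pm\eta+i\infty}e^{\nu x}\,\Sigma(\nu)^{-1}\widehat\psi(\nu)\dd\nu
\]
are smooth, real, and $O(e^{\pm\eta x})$ together with their derivatives. By Fourier inversion, $\calT w_\pm=\psi$. The difference $w=w_+-w_-$ is a finite sum of residues on the imaginary axis, so it and its derivatives grow at most polynomially. Thus $w\in\calE_0$.

For $v\in\calE_0$, the product rule and \eqref{e:green} give
\[
\omega_0(\phi_tv,\phi_tw_\pm)\Big|_{t=a}^{b}=\int_a^b\big(v\cdot\calT w_\pm-w_\pm\cdot\calT v\big)\dd x=\int_a^bv\cdot\psi\dd x .
\]
By \eqref{e:bound}, $\omega_0(\phi_tv,\phi_tw_\pm)=O(e^{\delta|t|\pm\eta t})$, which tends to zero as $t\to\mp\infty$. Therefore
\[
\omega_0(v,w_+)=\int_{-\infty}^0v\cdot\psi\dd x,\qquad -\omega_0(v,w_-)=\int_0^\infty v\cdot\psi\dd x .
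\]
Adding these proves the formula. If $v\in\calE_0$ is $\omega_0$-orthogonal to $\calE_0$, it annihilates every $\psi$, so $v=0$.
\end{proof}

\paragraph{The reduced Hamiltonian system.}
By a \emph{center manifold} we mean a finite-dimensional, shift-invariant, embedded $C^m$ submanifold $\calM_0\subset X$ with $0\in\calM_0$ and $T_0\calM_0=\calE_0$.

\begin{theorem}[Center manifolds are symplectic]\label{t:center}
Assume \textup{(K)}, \textup{(L)} and \textup{(C)}, and let $\calM_0$ be a center manifold.
\begin{enumerate}
\item The shift is a $C^m$ flow on $\calM_0$, with velocity $u'\in T_u\calM_0$ at $u$.
\item The maps $u\mapsto\calH(u)$ and $u\mapsto\omega_u$ are $C^m$ on $X$, and hence along $\calM_0$.
\item The form $\omega$ is symplectic on a neighborhood $O$ of $0$ in $\calM_0$.
\item The relation $-D\calH(u)=\omega_u(V_\calH(u),\cdot)$ defines a $C^1$ vector field on $O$, and $V_\calH(u)=u'$ at every $u\in O$ with $\EL(u)=0$. If $\calM_0$ consists of solutions, the local Hamiltonian flow on $O$ is therefore the shift.
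\end{enumerate}
\end{theorem}

\begin{proof}
(1) Test functions separate the points of $X$. Near any point, $\calM_0$ therefore has $C^m$ coordinates of the form $\zeta_j(u)=\int u\cdot\psi_j\dd x$ with $\psi_j\in C_c^\infty$. The shift is a continuous flow on $X$, and
\[
\partial_\tau\zeta_j(\phi_\tau u)=-\int\phi_\tau u\cdot\psi_j'\dd x .
\]
The right-hand side is a $C^m$ function of $\zeta(\phi_\tau u)$. In these coordinates the shift is thus the flow of a $C^m$ ordinary differential equation. Its velocity at $u$ is a tangent vector which equals $u'$ as a distribution.

(2) By Taylor's formula and (C), the maps $u\mapsto S(u)$ and $u\mapsto DS(u)$ are $C^m$ from $X$ to the continuous functions with norm $\sup_xe^{-(m+1)\delta|x|}|\cdot|$. The nonlocal terms of $\calH$ and $\omega$ are multilinear in $S(u)$, $DS(u)$, $u'$ and the tangent vectors. These multilinear forms are bounded by \eqref{e:bound} and the estimate following it, since $(m+2)\delta<\eta_0$. The local terms have $C^m$ dependence on $u(0)$ and, if $R=2$, on $u'(0)$.

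(3) The form $\omega$ is exact. It is nondegenerate at $0$ by Lemma \ref{l:peierls}, and hence nearby by (2).

(4) The field $V_\calH$ is $C^{m-1}$ by (2) and (3). For $u\in\calM_0$ we have $u'\in X$ by (1), so $u$ is $C^R$ with derivatives $O(e^{\delta|x|})$. In view of \eqref{e:bound}, the computation in Lemma \ref{l:ham} applies to this $u$ and any $v\in C_c^\infty$. If $\EL(u)=0$, it gives $-D\calH(u)v=\omega_u(u',v)$. This extends to all $v\in X$ by density. Since $u'\in T_u\calM_0$, we obtain $V_\calH(u)=u'$.
\end{proof}

\begin{remark}[Relation to {\cite[Theorem 3.7]{BS}}]
In the notation of \cite{BS}, take $m=k+R+1-r$ and replace $E$ and $S$ by their cut-off versions, as is done there. Hypotheses (C1)--(C3) of that paper then imply (C). Indeed, $K\in W^{1,1}_{\eta_0}$ gives the pointwise bound, and (C2) makes $A_0$ invertible. For $R=2$ it also bounds $(A_2+\lambda^{-2}A_0)^{-1}$ as $\lambda\to\infty$, which makes $A_2$ invertible. Their Hypothesis (C4) is not used.

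The existence of a $C^m$ center manifold containing all small solutions is taken in \cite{BS} from the work of Faye and Scheel \cite{FS}. Theorem \ref{t:center} gives everything that is deduced there from this input, with two more derivatives for the flow. The cut-off in \cite{FS} was later corrected to a nonlocal one \cite{FSc}, which need not preserve the variational form. For this reason we have not required $\calM_0$ to consist of solutions, except in the last sentence of (4).
\end{remark}

Lemma \ref{l:peierls} also covers cases that the computation in \cite{BS} does not reach.

\begin{example}[A Jordan chain]
Let $d=2$, $S=\mathrm{id}$, $E=\frac12u_2^2-u_1u_2$ and $K(z)=\frac12e^{-|z|}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
\[
\Sigma(\nu)=\begin{pmatrix}0&\nu^2/(1-\nu^2)\\ \nu^2/(1-\nu^2)&1\end{pmatrix},\qquad \ker\Sigma(0)=\R e_1 .
\]
The recipe of \cite[Lemma 3.5]{BS} produces the vectors $e_1$ and $xe_1$, but $\omega_0(e_1,xe_1)=0$ because $K_{11}=0$. The space $\calE_0$ also contains $x^2e_1-2e_2$ and $x^3e_1-6xe_2$. The residues in Lemma \ref{l:peierls} supply such vectors automatically.
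\end{example}

\section{Discussion}\label{s:disc}

\paragraph{The Noether theorem.}
Every proof has to use the symmetry \eqref{e:sym} and the equation \eqref{e:EL}. The only other step in ours is the subtraction leading from \eqref{e:step} to \eqref{e:green}. It replaces the decomposition of domains in \cite{BS}, the substitutions in \cite{BB,HL}, and the passage through the symplectic form in \cite{BEF2}. In this step neither $K$ nor $f$ nor $g$ is differentiated, and no limit is taken. The earlier arguments were elementary in the present setting, so the gain here is one of economy and not a new principle.

\paragraph{The symplectic structure.}
The saving is larger in Section \ref{s:ham}. Lemma \ref{l:ham} needs no mollification of the kernel and no integration by parts on half-lines. Lemma \ref{l:peierls} replaces the explicit basis, the binomial moment formula and the case distinctions in \cite[Lemmas 3.5, 3.6 and Theorem 3.7]{BS}.

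\paragraph{Scope.}
The proofs above rely on no result of the cited papers. Theorem \ref{t:noether} is unconditional. Theorem \ref{t:center} concerns a given center manifold, and we have neither reproved nor simplified the construction of such manifolds.

\end{document}
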